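\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dual}[1]{{#1}^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\suk}{\mathrm{h}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vq}{{\boldsymbol q}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vw}{{\boldsymbol w}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\vone}{{\boldsymbol 1}}
\newcommand{\vnull}{{\boldsymbol 0}}

\numberwithin{equation}{section}

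\begin{document}

\title[On the planar inequality of Henk and Xue]{On the planar successive minima inequality of Henk and Xue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk and Xue found the optimal lower bound on the area of a planar convex
body in terms of the successive minima of the polar of its central
symmetral. We obtain this bound, with its equality case, from three
$2\times 2$ determinants and the arithmetic-geometric mean inequality.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, of
compact convex sets with interior points. Lebesgue measure is denoted by
$\vol$, the standard inner product by $\ip{\cdot}{\cdot}$ and the standard
basis by $\ve_1,\dots,\ve_n$. A body $K\in\K^n$ has the central symmetral
$\cs(K)=\frac12(K-K)$, whose support function
\[
  \suk(\vz)=\suk_{\cs(K)}(\vz)=\max\{\ip{\vz}{\vx}:\vx\in\cs(K)\}
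\]
is a norm on $\R^n$. The unit ball of this norm is the polar body
$\dual{\cs(K)}$, and we are concerned with its successive minima
\[
  \lambda_i=\lambda_i(\dual{\cs(K)}),\qquad 1\leq i\leq n.
\]
Thus $\lambda_i$ is the least $\lambda$ for which $\suk(\vz)\leq\lambda$ has
$i$ linearly independent solutions $\vz\in\Z^n$. In particular, $2\lambda_1$
is the lattice width of $K$. Neither $\vol(K)$ nor the $\lambda_i$ change if
$K$ is translated or mapped by a unimodular transformation, i.e., by an
element of $\mathrm{GL}_n(\Z)$.

Lower bounds on the volume in terms of these minima were considered by Mahler
\cite{Mah74} for symmetric bodies. For general bodies, Makai Jr.~\cite{Mak78}
conjectured $\vol(K)\geq\frac{n+1}{n!}\lambda_1^n$, the planar case being a
theorem of Fejes T\'oth and Makai Jr.~\cite{FeM74}. Henk and Xue \cite{HX19}
proposed the stronger form
\begin{equation}
  \vol(K)\geq\frac{n+1}{n!}\prod_{i=1}^n\lambda_i .
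  \label{eq:product}
\end{equation}
They noted that for $n=2$ it follows from Minkowski's second theorem combined
with Eggleston's inequality \cite{Eg61}
\begin{equation}
  \vol(K)\vol(\dual{\cs(K)})\geq 6 .
  \label{eq:eggleston}
\end{equation}
Soprunova \cite{So23} deduced the planar case of \eqref{eq:product} from
\cite{FeM74} by a rescaling. Recently, Lian and Xue \cite{LX26} derived
\eqref{eq:product} for all $n$ from the symmetric Mahler inequality, a proof
of which is announced in \cite{OA26}.

In the plane, \eqref{eq:product} is tight only if $\lambda_1=\lambda_2$. The
main result of \cite{HX19} gives the least possible area for every pair
$\lambda_1\leq\lambda_2$, together with all minimizers.

\begin{theo}[{Henk and Xue \cite[Theorem 1.1]{HX19}}]
\label{thm:planar}
For every $K\in\K^2$,
\begin{equation}
  \vol(K)\geq\frac32\lambda_1\lambda_2+\frac12\lambda_1(\lambda_2-\lambda_1)
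  =2\lambda_1\lambda_2-\frac12\lambda_1^2 .
  \label{eq:main}
\end{equation}
The bodies attaining equality are exactly the images, under translations and
unimodular transformations, of the triangles
\[
  T_{s,t}=\conv\{(-s,t-s),\,(s,t),\,(0,-t)\},\qquad 0<s\leq t .
\]
\end{theo}

In the statement in the arXiv version of \cite{HX19} the last vertex is
misprinted as $(0,t)$; the figure and the proof there have $(0,-t)$.

The proof in \cite{HX19}, the only earlier one known to us, is variational.
It selects a minimizer by Blaschke's theorem, shows that it is a polygon,
bounds its number of edges by moving and rotating edges of its polar, and then
examines the remaining quadrilaterals and triangles.

Here we give a direct and self-contained proof. Two chords of $K$ bound its
area from below by half of their determinant. In a suitable lattice basis we
choose three chords, or equivalently three points $\vu,\vv,\vw$ of $\cs(K)$
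(see Figure \ref{fig:triangle}). The arithmetic-geometric mean inequality
shows that one of the three pairs already gives \eqref{eq:main}, and the same
computation determines the three points in the case of equality.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
  \draw[fill=black!8] (2,3)--(-2,1)--(0,-3)--cycle;
  \draw (2,3) node[right] {$(s,t)$};
  \draw (-2,1) node[left] {$(-s,t-s)$};
  \draw (0,-3) node[below] {$(0,-t)$};
  \draw (0,2) node[above left] {$2\vu$};
  \draw (-1,-1) node[left] {$2\vv$};
  \draw (1,0) node[right] {$2\vw$};
  \begin{scope}[xshift=11cm]
    \draw[fill=black!8] (2,1)--(1,3)--(-1,2)--(-2,-1)--(-1,-3)--(1,-2)--cycle;
    \draw[dashed] (2,3.6)--(2,-2.6) node[below] {\small $x_1=s$};
    \draw[dashed] (-1.5,3)--(2.6,3) node[right] {\small $x_2=t$};
    \draw[dashed] (0.6,3.6)--(-4.2,-1.2) node[below] {\small $x_2-x_1=t$};
    \fill (2,1) circle(3pt) node[right] {$\vu$};
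    \fill (-1,2) circle(3pt) node[above left] {$\vv$};
    \fill (1,3) circle(3pt) node[above right] {$\vw$};
    \fill (0,0) circle(2pt) node[below] {$\vnull$};
  \end{scope}
\end{tikzpicture}
\caption{The triangle $T_{s,t}$ and its central symmetral. For a general body
$K$, the proof takes one point of $\cs(K)$ on each dashed line.}
\label{fig:triangle}
\end{figure}

The tools are not new. The lattice basis is a reduced basis in the sense of
Gauss, as also used in \cite{So23}, and the estimate by two chords is
classical. Closest in method is Aliev's proof of \eqref{eq:eggleston} in
\cite[Section 2]{Al25}. He, too, applies that estimate three times, to support
points of $K-K$, and uses its equality case to recognize a triangle. He pairs
the support points with vectors obtained from the areas of sectors of the polar
body, whereas we pair our three points with each other. The area of the polar
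body and Minkowski's theorem, in which the term
$\frac12\lambda_1(\lambda_2-\lambda_1)$ would be lost, then play no role.

Section \ref{sec:chords} contains the estimate by two chords, and Section
\ref{sec:proof} the proof of Theorem \ref{thm:planar}. The upper bounds in
\cite[Theorem 1.2]{HX19} have short proofs there and are not discussed.
Background on convex bodies and lattices can be found in \cite{GrL87, Sch14}.

\section{Chords}
\label{sec:chords}

A vector $\vu$ lies in $\cs(K)$ precisely if $2\vu$ is the difference of two
points of $K$. Part i) of the following lemma is the classical estimate
mentioned above (cf.~\cite[Lemma 2.1]{Al25}).

\begin{lemma}
\label{lem:chords}
Let $K\in\K^2$ and $\vu,\vv\in\cs(K)$.
\begin{enumerate}
\item[i)] We have $\vol(K)\geq 2\,|\det(\vu,\vv)|$.
\item[ii)] If equality holds in i) and $\vu+\vv\in\cs(K)$, then $K$ or $-K$
is a translate of $\conv\{\vnull,\,2\vu,\,2\vu+2\vv\}$.
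\end{enumerate}
\end{lemma}

\begin{proof}
For i) we may assume $\vu\neq\vnull$. Write $2\vu=\vq-\vp$ with
$\vp,\vq\in K$, and let $f(\vx)=\det(\vu,\vx-\vp)$, the signed area of the
triangle with vertices $\vp,\vq,\vx$. Let $f$ attain its maximum and minimum on
$K$ at $\vx_+$ and $\vx_-$. As $f(\vx_-)\leq 0\leq f(\vx_+)$, the possibly
degenerate triangles $\conv\{\vp,\vq,\vx_\pm\}\subseteq K$ lie on opposite
sides of the line through $\vp$ and $\vq$. Hence
\[
  \vol(K)\geq f(\vx_+)-f(\vx_-)
  =\max_{\vx,\vy\in K}|\det(\vu,\vx-\vy)|\geq|\det(\vu,2\vv)| .
\]

In ii) the vectors $\vu,\vv$ are linearly independent, because $\vol(K)>0$.
After an affine transformation we may therefore assume that $2\vu=\ve_1$,
$2\vv=\ve_2$, $\vol(K)=\frac12$, and that $K$ contains $\vnull$ and
$\vone=(1,1)$. For $\vx,\vy\in K$ we apply i) to $\frac12(\vx-\vy)$ and each of
$\vu,\vv$, and get $|x_i-y_i|\leq 1$ for $i=1,2$. The choices $\vy=\vnull$ and
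$\vy=\vone$ give $K\subseteq[0,1]^2$. Since $\ve_1,\ve_2\in K-K$, it follows
that $K$ contains a body
\[
  Q=\conv\{(0,\alpha),(1,\alpha),(\beta,0),(\beta,1)\}.
\]
By i) we have $\vol(Q)\geq\frac12$, and so $Q=K$. The corners $\vnull$ and
$\vone$ of the square are extreme points of $K$, hence they are among the four
listed points. Thus $\{\alpha,\beta\}=\{0,1\}$, and $K$ is either
$\conv\{\vnull,\ve_1,\vone\}$ or
$\conv\{\vnull,\ve_2,\vone\}=\vone-\conv\{\vnull,\ve_1,\vone\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:planar}}
\label{sec:proof}

We first check that $K=T_{s,t}$ attains equality. Here $\suk(\ve_1)=s$ and
$\suk(\ve_2)=t$, and $\cs(K)$ contains the halved edge vectors $(\frac s2,t)$
and $(-\frac s2,t-\frac s2)$. Let $\vz\in\Z^2$ with $z_2\geq1$. Its inner
product with the first of these vectors is at least $t$ if $z_1\geq 0$, and its
inner product with the second is at least $t$ if $z_1\leq-1$. By symmetry,
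$\suk(\vz)\geq t$ for all lattice points with $z_2\neq0$. So $\lambda_1=s$ and
$\lambda_2=t$, while $\vol(T_{s,t})=2st-\frac12s^2$.

Now let $K\in\K^2$ be any body with
\begin{equation}
  \vol(K)\leq 2\lambda_1\lambda_2-\tfrac12\lambda_1^2 .
  \label{eq:assumption}
\end{equation}
We show that $K$ is one of the triangles $T_{s,t}$, up to a translation and a
unimodular transformation. As these attain equality, this proves both
assertions of the theorem.

\smallskip\noindent
\emph{1. The basis.} A lattice vector $\vz_1$ with $\suk(\vz_1)=\lambda_1$ is
primitive. We extend it to a basis $\vz_1,\vz_2$ of $\Z^2$ with $\suk(\vz_2)$
as small as possible. Then
$\suk(\vz_2\pm\vz_1)\geq\suk(\vz_2)\geq\lambda_2$. After a unimodular
transformation of $K$ we have $\vz_i=\ve_i$, and thus
\begin{equation}
  \suk(\ve_1)=s,\qquad \suk(\ve_2)=t,\qquad \suk(\ve_2\pm\ve_1)\geq t,
  \label{eq:reduced}
\end{equation}
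with $s=\lambda_1\leq\lambda_2\leq t$. From \eqref{eq:assumption} we get
\begin{equation}
  \tfrac12\vol(K)\leq st-\left(\tfrac s2\right)^2
  =t^2-\left(t-\tfrac s2\right)^2 .
  \label{eq:small}
\end{equation}

\smallskip\noindent
\emph{2. Three points.} By \eqref{eq:reduced}, $\cs(K)$ contains a point
$(b,t)$. The reflection $x_1\mapsto-x_1$ is unimodular and preserves
\eqref{eq:reduced}, so we may assume $b\geq0$. Being convex and containing
$\vnull$, the body $\cs(K)$ also meets the lines $x_1=s$ and $x_2-x_1=t$, again
by \eqref{eq:reduced}. This gives three points
\[
  \vu=(s,a),\qquad \vv=(-c,t-c),\qquad \vw=(b,t)
\]
of $\cs(K)$. Since $\cs(K)\subseteq[-t,t]^2$, we have $0\leq b,c\leq t$.

\smallskip\noindent
\emph{3. Three determinants.} By Lemma \ref{lem:chords} i), none of the numbers
\begin{align*}
  \det(\vu,\vw)&=st-ab,\\
  \det(\vu,\vv)&=st-(s-a)c,\\
  \det(\vw,\vv)&=t^2-(t-b)(t-c)
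\end{align*}
exceeds $\frac12\vol(K)$. So \eqref{eq:small} yields
\[
  ab\geq\left(\tfrac s2\right)^2,\qquad
  (s-a)c\geq\left(\tfrac s2\right)^2,\qquad
  (t-b)(t-c)\geq\left(t-\tfrac s2\right)^2 .
\]
Each product is positive and its second factor is non-negative, so all six
factors are positive. The arithmetic-geometric mean inequality now gives
\[
  a+b\geq s,\qquad (s-a)+c\geq s,\qquad (t-b)+(t-c)\geq 2t-s .
\]
The left hand sides add up to $s+2t$, and so do the right hand sides. Hence
equality holds throughout, and the two factors of each product agree. This
means $a=b=c=\frac s2$.

Consequently $\vu+\vv=\vw\in\cs(K)$, and
$2\det(\vu,\vv)=2st-\frac12s^2\geq\vol(K)$ by \eqref{eq:small}. So equality
holds in Lemma \ref{lem:chords} i), and by part ii) $K$ or $-K$ is a translate
of
\[
  \conv\{\vnull,(2s,s),(s,2t)\}=(s,t)-T_{s,t}.
\]
Since $\vx\mapsto-\vx$ is unimodular, the proof is complete. \qed

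\begin{rem}
The points $\vu,\vv,\vw$ exist for every $K\in\K^2$, and Step 3 shows that
their three determinants cannot all be smaller than $st-\frac14s^2$. By Lemma
\ref{lem:chords} i), the lower bound \eqref{eq:main} therefore holds even for
the area of the convex hull of two suitable chords of $K$, which is a triangle
or a quadrilateral.
\end{rem}

\end{document}
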